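\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}_+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Geometric formulation and completeness of the multi-dark soliton solutions to the defocusing complex short pulse equation on a steep background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The defocusing complex short pulse (CSP) equation has $N$-dark soliton solutions given by Gram determinants. We prove a converse for plane wave backgrounds whose slope $|q_x|$ exceeds one. On the geometric side, steep solutions are motions of spacelike curves in Minkowski space. We show that a motion which is global in one time direction carries a Weyl function compatible with both halves of the Lax pair. On the algebraic side, we reduce this function to a Gram determinant. It follows that such a global solution is an $N$-dark soliton whenever its initial profile approaches the background exponentially and has $\inf|q_x|\neq1$. In particular, every small nonzero compactly supported perturbation of a regular steep dark soliton breaks in finite time, in both time directions. The classification fails if exponential decay is weakened to $e^{-|x|^\sigma}$ with $\sigma<1$.
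\end{abstract}

\section{Introduction}
The defocusing complex short pulse (CSP) equation
\begin{equation}\label{CSP}
q_{xt}+q-\frac12\left(|q|^2q_x\right)_x=0
\end{equation}
was derived by Feng, Ling and Zhu~\cite{FLZ} as a model of ultra-short optical pulses in a defocusing medium. Its focusing counterpart~\cite{Feng} is a complex version of the short pulse equation of Sch\"afer and Wayne~\cite{SW}. By the symmetries $q\to cq(x/c,ct)$ and $q\to\bar q$, every plane wave of (\ref{CSP}) can be brought to the form
\begin{equation}\label{pw}
q=a\,e^{\ii\left(x+(1+a^2/2)t+\vartheta\right)},\qquad a>0 .
\end{equation}
The parameter $a=|q_x|$ is the slope. We call the background \emph{steep} if $a>1$.

Feng, Maruno and Ohta~\cite{FMO} related (\ref{CSP}) to moving curves in Minkowski space, and obtained its $N$-dark solitons as Gram determinants from the KP hierarchy. Their geometric normalization requires $|q_x|<1$. Their reduction uses the relation $\beta(c^2+1)=-2\gamma c$ with $c$ real, which means $a=|\beta/\gamma|\le1$. The determinants remain solutions for $a>1$, as the Darboux construction in~\cite{FLZ} shows, and the smooth soliton plotted in~\cite{FMO} has in fact $a=2$.

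Later work produced solitons and rogue waves of coupled CSP equations~\cite{FL}. Recently, Liu, Zhang, Wang and Qiao~\cite{LZWQ} found finite-genus solutions of (\ref{CSP}) and the long-time behaviour of their compact perturbations, assuming a global solution with $|q_x|<1$. For the real focusing equation, sufficient conditions are known both for global existence~\cite{PS} and for wave breaking~\cite{LPS}. To our knowledge, it has not been determined which data on a steep background give global solutions.

This paper has two aims. The first is to extend the geometric formulation to the steep regime. The second is to show that the determinant solutions are complete there. We consider initial data for which, with some $\delta>0$ and real $\vartheta_\pm$,
\begin{equation}\label{H}
\partial_x^{\,j}\left(q_x(x,0)-\ii a\,e^{\ii(x+\vartheta_\pm)}\right)=O(e^{-\delta|x|})
\quad\text{as }x\to\pm\infty,\qquad j=0,1 .
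\end{equation}
\emph{If $a>1$ and $\inf|q_x(\cdot,0)|\ne1$, then the $N$-dark solitons are the only solutions with such data that exist for all $t\ge0$, or for all $t\le0$} (Theorem~\ref{thCSP}). No smallness or spectral hypothesis is made, and no decay is assumed at $t\neq0$. For the associated complex coupled dispersionless (CCD) system, the classification includes the cusped and looped solitons (Theorem~\ref{thCCD}). We deduce finite-time wave breaking (Theorem~\ref{thbreak}) and show that the exponential decay in (\ref{H}) cannot be replaced by a stretched exponential (Theorem~\ref{thsharp}).

Several of our tools have precedents. The evolution of Weyl functions in a semi-strip, and its use to exhibit unbounded solutions, were studied by Sakhnovich~\cite{Sa1,Sa2}. Exponential closeness of Weyl functions is the idea behind the local Borg--Marchenko theorem~\cite{GS}. Analytic continuation of scattering data gives unique continuation theorems for the KdV equation~\cite{Zh,ET}. Charlier and Lenells~\cite{CL} tied blow-up for the Boussinesq equation to the reflection coefficient on the unstable modes. For the defocusing Ablowitz--Ladik lattice with amplitude above one, it is conjectured in~\cite{HKMMP} that modulational instability triggers blow-up. Our result establishes a phenomenon of this kind for (\ref{CSP}).

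Section 2 treats the curve flow and the Weyl function. In Section 3 we reduce a global solution to the Gram determinants and draw the consequences. Section 4 lists what remains open.

\section{Geometric Formulations}
A \emph{solution} of (\ref{CSP}) on $\R\times I$ is a function such that $q,q_x,q_{xx},q_{xt}$ are continuous, (\ref{CSP}) holds, and $q$ is bounded on $\R\times I'$ for each compact $I'\subset I$. The symmetry
\begin{equation}\label{rev}
q(x,t)\to\overline{q(-x,-t)}
\end{equation}
preserves the form of (\ref{pw}) and (\ref{H}) and reverses time. We may therefore work with $s=-t\ge0$. We write $\Pi=\{(y,s):y\in\R,\ s\ge0\}$, fix $a>1$, and put $\nu=\sqrt{a^2-1}$.

\subsection{The link with the motion of spacelike curves}
The defocusing CCD system is
\begin{equation}\label{CCD}
q_y=w,\qquad w_s=\rho q,\qquad \rho_s=\re(\bar qw),
\end{equation}
with $\rho$ real. We require only that the functions and derivatives appearing in (\ref{CCD}) be continuous. The hodograph transformation of~\cite{FLZ,FMO} can be stated without any restriction on the slope.

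\begin{prop}\label{hodo}
Let $q$ solve (\ref{CSP}) for $t\le0$, and let $y\mapsto x(y,0)$ be an increasing diffeomorphism of $\R$. Define $x(y,s)$ by $x_s=\frac12|q(x,-s)|^2$. Then $y\mapsto x(y,s)$ is an increasing diffeomorphism for each $s\ge0$, and $q$ and $\rho=x_y$ solve (\ref{CCD}) on $\Pi$. For every solution of (\ref{CCD}), $|w|^2-\rho^2$ is independent of $s$.
\end{prop}

\begin{proof}
The velocity $\frac12|q|^2$ is $C^1$ in $x$ and bounded on finite time intervals. Its flow is therefore global, and $\rho_s=\re(\bar qq_x)\rho$. Along the flow, (\ref{CSP}) reads $(q_x)_s=q-\re(\bar qq_x)q_x$. Hence $w=\rho q_x$ satisfies $w_s=\rho q$. The last claim is immediate from (\ref{CCD}).
\end{proof}

The calculation is reversible wherever $\rho>0$. Consider the curve $(x,\re q,\im q)$ in $\R^{2,1}$ with the metric $-dx^2+|dq|^2$. System (\ref{CCD}) says that its tangent $(\rho,w)$ undergoes a Lorentz boost at the rate $q$. The curve is spacelike exactly where $|q_x|>1$. On such a curve we take $y$ proportional to arc length, so that
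\begin{equation}\label{N}
|w|^2-\rho^2=\nu^2 .
\end{equation}
The normal plane then contains two null vectors $(1,n_1)$ and $(1,n_2)$, where
\[
n_1=\frac{\rho+\ii\nu}{\bar w},\qquad n_2=\frac{\rho-\ii\nu}{\bar w}.
\]

Put $k=1/\lambda$. System (\ref{CCD}) is the compatibility condition of
\begin{equation}\label{Lax}
\psi_s=\frac12\begin{pmatrix}\ii\lambda&q\\ \bar q&-\ii\lambda\end{pmatrix}\psi,\qquad
\psi_y=\frac{\ii k}{2}\begin{pmatrix}-\rho&w\\-\bar w&\rho\end{pmatrix}\psi .
\end{equation}
Under (\ref{N}), the null normals diagonalize the second matrix: $(n_1,1)^T$ and $(n_2,1)^T$ are eigenvectors with eigenvalues $\nu k/2$ and $-\nu k/2$. If $(\psi_1,\psi_2)^T$ solves (\ref{Lax}) at $\bar\lambda$, then $(\bar\psi_2,\bar\psi_1)^T$ solves it at $\lambda$. We refer to this as the conjugation symmetry. The ratio $m=\psi_1/\psi_2$ satisfies
\begin{align}
m_s&=\ii\lambda m+\tfrac12(q-\bar qm^2),&(\log\psi_2)_s&=\tfrac12(\bar qm-\ii\lambda),\label{Rs}\\
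m_y&=\tfrac{\ii k}{2}(w-2\rho m+\bar wm^2),&(\log\psi_2)_y&=\tfrac{\ii k}{2}(\rho-\bar wm).\label{Ry}
\end{align}

\subsection{The link with the Weyl function in the time direction}
Equation (\ref{Rs}) implies
\begin{equation}\label{disc}
(1-|m|^2)_s+\re(q\bar m)\,(1-|m|^2)=2|m|^2\im\lambda .
\end{equation}
Thus the closed unit disc is invariant backward in $s$ if $\im\lambda\le0$, and forward in $s$ if $\im\lambda\ge0$.

The next result needs no growth condition as $s\to\infty$ and no condition on the causal type of the curve. For null curves, which correspond to second harmonic generation, compare~\cite{Sa1}.

\begin{prop}\label{weyl}
Let $(q,\rho)$ solve (\ref{CCD}) on $\Pi$. There is a function $m(\lambda;y,s)$, holomorphic in $\im\lambda<0$ and with $|m|\le1$, that satisfies both Riccati equations in (\ref{Rs}) and (\ref{Ry}) on $\Pi$.
\end{prop}

\begin{proof}
Fix $y$ and solve (\ref{Rs}) backward from $m=0$ at $s=S$. By (\ref{disc}), the solution is holomorphic in $\lambda$ and bounded by one. Montel's theorem, applied at $s=0$ along a sequence $S\to\infty$, gives a holomorphic family $m(\lambda;y,s)$ of solutions of (\ref{Rs}) with $|m|\le1$ for all $s\ge0$. It remains to prove (\ref{Ry}).

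Let $\lambda=-\ii\eta$ with $\eta>0$. Variation of constants on $[S,S+1]$ gives
\begin{equation}\label{small}
|m(-\ii\eta;y,S)|\le e^{-\eta}+\eta^{-1}\max_{[S,S+1]}|q(y,\cdot)| .
\end{equation}
If two solutions $m_1,m_2$ of (\ref{Rs}) stay in the closed disc on $[0,S]$, their difference satisfies $d_s=(\eta-\frac12\bar q(m_1+m_2))d$. Hence
\begin{equation}\label{close}
|m_1(0)-m_2(0)|\le2\exp\Big(-\eta S+\int_0^S|q|\,ds\Big).
\end{equation}

Fix $y_1$ and $S$, and let $\psi$ solve (\ref{Lax}) with $\psi(0,0)=(m(\lambda;0,0),1)^T$. At the point $(0,S)$, the ratio $\psi_1/\psi_2$ tends to zero as $\eta\to\infty$, by (\ref{small}). The $y$-equation has coefficients $O(1/\eta)$ on the segment from $(0,S)$ to $(y_1,S)$. So for large $\eta$ the ratio lies in the disc at $(y_1,S)$, and therefore on $\{y_1\}\times[0,S]$. By (\ref{close}), the function
\[
F(\lambda)=\psi_1(y_1,0)-m(\lambda;y_1,0)\,\psi_2(y_1,0)
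\]
satisfies $F(-\ii\eta)=O(e^{-\eta S})$ for every $S$.

Now $F$ is bounded and holomorphic in $\im\lambda\le-1$. The Phragm\'en--Lindel\"of theorem in the two quadrants shows that $e^{\ii\lambda S}F$ is bounded in this half-plane. The same theorem in the half-plane then bounds it by $e^S\sup|F|$. Letting $S\to\infty$ gives $F=0$. Thus $m=\psi_1/\psi_2$ at $s=0$, and by (\ref{Rs}) on all of $\Pi$.
\end{proof}

\section{Reduction to the Gram determinants}
We parametrize the spectral curve of the background by
\[
\lambda(z)=\frac a2\Big(z+\frac1z\Big)-1,\quad
\Lambda(z)=\frac{\ii a}{4}\Big(z-\frac1z\Big),\quad
\Omega=-\frac{\Lambda}{\lambda},\quad \Theta=\Omega y+\Lambda s .
\]
Under $z\to1/z$, the function $\lambda$ is even and the other three are odd. Under $z\to1/\bar z$, all four are conjugated. We have $\re\Lambda<0$ for $\im z>0$, and $\lambda$ maps $\DD=\{|z|<1,\ \im z>0\}$ conformally onto the lower half-plane.

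The zeros of $\lambda$ are
\[
z_0=\frac{1+\ii\nu}{a}=e^{\ii\varphi_0},\qquad 0<\varphi_0<\frac\pi2,
\]
and $\bar z_0$. Near them, $\Omega=\nu k/2+O(1)$ and $\Omega=-\nu k/2+O(1)$ respectively. Let $X$ be the Riemann sphere with these two points removed. Both $k$ and $\Omega$ are holomorphic on $X$, and $\Omega(0)=\ii/2$.

The plane wave is $q=ae^{\ii\theta}$, $\rho=1$, with $\theta=y-s+\vartheta$. For it, (\ref{Lax}) has the solution
\[
D(\theta)\binom z1e^{\Theta},\qquad D(\theta)=\operatorname{diag}\big(\ii e^{\ii\theta/2},e^{-\ii\theta/2}\big).
\]

\subsection{Determinant solutions on a steep background}
We need the determinants in a form that allows continuous superposition. The argument is the dressing method~\cite{ZM}.

Let $\mu$ be a finite complex measure with compact support $\Sigma\subset\{\im z>0\}\setminus\{z_0\}$, and assume that $\zeta\mapsto1/\bar\zeta$ carries $\mu$ to $\bar\mu$. Put
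\[
(\KK F)(z)=\ii\int\frac{z\,e^{2\Theta(\zeta)}}{1-z\zeta}F(\zeta)\,d\mu(\zeta),\qquad
F^\sharp(z)=z\,\overline{F(1/\bar z)} .
\]
The substitution $\zeta\to1/\bar\zeta$ shows that $(\KK F)^\sharp=\KK F^\sharp$.

\begin{prop}\label{dress}
Suppose that $I-\KK$ is invertible on $C(\Sigma)$ for all $(y,s)$ in $\Pi$ (or in $\R^2$), and let $R=z+\KK R$. Define
\begin{equation}\label{qx}
q=ae^{\ii\theta}\Big(1+\ii\int e^{2\Theta}R\,d\mu\Big),\qquad
x=y+\frac{a^2}{2}s+a\int\zeta^{-1}e^{2\Theta}R\,d\mu .
\end{equation}
Then $x$ is real, $x_s=\frac12|q|^2$, and $q$ and $\rho=x_y$ satisfy (\ref{CCD}) and (\ref{N}). The vector $\psi=D(\theta)(R,R^\sharp)^Te^\Theta$ solves (\ref{Lax}).
\end{prop}

\begin{proof}
Call $F(z;y,s)$ admissible if $F-\KK F$ is a Laurent polynomial in $z$. The operators $\lambda$, $\partial_s+\Lambda$ and $\lambda\partial_y-\Lambda$ preserve admissibility. Indeed, in their commutators with $\KK$ the kernel is multiplied by one of
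\[
\lambda(z)-\lambda(\zeta),\qquad\Lambda(z)+\Lambda(\zeta),\qquad
2\lambda(z)\Omega(\zeta)-\Lambda(z)+\Lambda(\zeta),
\]
and each of these vanishes at $z=1/\zeta$.

The function $\KK F$ vanishes at $0$ and is bounded at $\infty$, and $R^\sharp=1+\KK R^\sharp$. By invertibility, an admissible $F$ that is $O(1)$ at $0$ and $O(z)$ at $\infty$ therefore equals $(\lim_{z\to\infty}F/z)R+F(0)R^\sharp$.

Write $R=z+r+O(1/z)$ at infinity. Then (\ref{qx}) says $q=ae^{\ii\theta}R'(0)$ and $x=y+\frac12a^2s+\ii ar$. Using $\Lambda-\frac\ii2(\lambda+1)=-\frac{\ii a}{2z}$, we obtain
\begin{align}
\big(\partial_s+\Lambda-\tfrac\ii2(\lambda+1)\big)R&=-\tfrac{\ii a}{2}R'(0)\,R^\sharp,\label{d1}\\
\big(\lambda\partial_y-\Lambda+\tfrac\ii2\lambda\big)R&=-\tfrac\ii2x_yR+\tfrac12we^{-\ii\theta}R^\sharp,\label{d2}
\end{align}
where (\ref{d2}) defines a function $w(y,s)$. These are the first rows of (\ref{Lax}). Applying $\sharp$ gives the second rows, with $\bar\rho$ in place of $\rho$. The limit of (\ref{d1}) as $z\to\infty$ is $x_s=\frac12|q|^2$.

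The vectors $\psi(z)$ and $\psi(1/z)$ are independent for large $z$, so the compatibility condition holds. Its trace gives $(\im\rho)_s=0$. As $s\to+\infty$, both $\KK$ and $\KK_y$ tend to zero, so $r\to0$, $\rho\to1$ and $|q_y|\to a$. Hence $\rho$ and $x$ are real, and (\ref{CCD}) and (\ref{N}) follow.
\end{proof}

Take $\mu=\sum_{j=1}^Nc_j\delta_{z_j}$, where $c_j>0$, $z_j=e^{\ii\varphi_j}$, and the $\varphi_j\in(0,\pi)\setminus\{\varphi_0\}$ are distinct. Put
\[
\lambda_j=a\cos\varphi_j-1,\qquad E_j=c_j\,e^{-a\sin\varphi_j\,(s-y/\lambda_j)},\qquad C_{jl}=\frac{\ii}{z_j-\bar z_l}.
\]
With $p_j=-\ii z_j$ we have $C_{jl}=1/(p_j+\bar p_l)$ and $\re p_j>0$, so $C$ is positive definite. Let $E=\operatorname{diag}(E_j)$, $Z=\operatorname{diag}(z_j)$, $K=(E^{-1}+C)^{-1}$ and $\mathbf1=(1,\dots,1)^T$. In the unknowns $u_j=E_jR(z_j)/z_j$, the integral equation has the unique solution $u=K\mathbf1$.

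Since $z_jz_lC_{jl}=C_{jl}+\ii z_l$, the determinants
\begin{equation}\label{fg}
f=\big|\delta_{jl}+E_jC_{jl}\big|_{1\le j,l\le N},\qquad
g=\big|\delta_{jl}+z_jz_lE_jC_{jl}\big|_{1\le j,l\le N}
\end{equation}
satisfy $g/f=1+\ii\sum z_ju_j$. The matrices $KC$ and $CK$ have the same diagonal, so
\[
(\log f)_s=\tfrac{\ii a}{2}\operatorname{tr}K(Z-\bar Z)C=\tfrac{\ii a}{2}\operatorname{tr}K(ZC-C\bar Z)=-\tfrac a2\textstyle\sum u_j .
\]
Thus (\ref{qx}), translated by a constant $x_0$, becomes
\begin{equation}\label{sol}
q=a\,\frac gf\,e^{\ii(y-s+\vartheta)},\qquad x=x_0+y+\frac{a^2}{2}s-2(\log f)_s,\qquad t=-s .
\end{equation}
This is the \emph{$N$-dark soliton} of~\cite{FLZ,FMO} in our normalization. The case $N=0$ is the plane wave. Differentiating $\sum u_j=\mathbf1^TK\mathbf1$ gives
\begin{equation}\label{rho}
\rho=1+a^2\sum_j\frac{\sin\varphi_j}{\lambda_jE_j}|u_j|^2,\qquad
|q|^2=a^2-2a^2\sum_j\frac{\sin\varphi_j}{E_j}|u_j|^2 .
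\end{equation}
We call the soliton \emph{regular} if $\inf_{\R^2}\rho>0$. This holds whenever all $\varphi_j<\varphi_0$, so regular solitons exist for every $N$.

By Cauchy's determinant formula,
\[
f=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}\frac{E_j}{2\sin\varphi_j}\prod_{j<l\in J}\Big|\frac{z_j-z_l}{z_j-\bar z_l}\Big|^2,
\]
and $g$ is obtained by replacing $E_j$ with $z_j^2E_j$. Three facts follow. First, $g/f$, $(\log f)_s$ and all their derivatives are bounded. Second, at fixed $s$ they converge exponentially as $y\to\pm\infty$, because a single term dominates. Third, replacing $J$ by its complement shows that the family (\ref{sol}) is invariant under (\ref{rev}).

\subsection{Analytic continuation of the Weyl function}
The counterpart of (\ref{H}) for the CCD system is the following condition at $s=0$: $\rho$ and $w$ are $C^1$, and for $j=0,1$,
\begin{equation}\label{Hy}
\partial_y^{\,j}(\rho-1),\ \ \partial_y^{\,j}\big(w-\ii ae^{\ii(y+\vartheta_\pm)}\big)=O(e^{-\delta|y|})\quad\text{as }y\to\pm\infty .
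\end{equation}
We first collect the properties of the Jost solutions of the $y$-equation in (\ref{Lax}) at $s=0$.

\begin{prop}\label{jost}
Assume (\ref{Hy}).

(i) For $z\in X$ with $\re\Omega>-\delta/2$ there is a solution $\psi^-(z,y)$, holomorphic in $z$, such that
\[
e^{-\Omega y}D(y+\vartheta_-)^{-1}\psi^-\to(z,1)^T\quad\text{as }y\to-\infty,
\]
locally uniformly in $z$. (Near $z=\infty$, divide by $z$.) If $\re\Omega>0$, every solution independent of $\psi^-$ has $|\psi_1/\psi_2|\to1/|z|$ as $y\to-\infty$.

(ii) Suppose that (\ref{N}) holds for $y\le y_1$. Within $\re\Omega\ge0$, the ratio $m^-=\psi_1^-/\psi_2^-$ tends to $n_1(y)$ as $z\to z_0$ and to $n_2(y)$ as $z\to\bar z_0$, uniformly for $y\le y_1$.

The same holds for a solution $\psi^+$ normalized at $+\infty$ and its ratio $m^+$, with $-\re\Omega$ in place of $\re\Omega$ and $y\ge y_1$ in place of $y\le y_1$.
\end{prop}

\begin{proof}
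(i) The vector $\Phi=D(y+\vartheta_-)^{-1}\psi$ satisfies $\Phi_y=(A+kB(y))\Phi$ with $B=O(e^{\delta y})$. Here $A$ is independent of $y$, with eigenvalues $\pm\Omega$ and eigenvectors $(z^{\pm1},1)^T$. We define $\chi=e^{-\Omega y}\Phi$ by
\[
\chi(y)=\binom z1+k\int_{-\infty}^ye^{(A-\Omega)(y-y')}B(y')\chi(y')\,dy' .
\]
Locally uniformly in $z$, including at $z=\pm1$, we have $\|e^{(A-\Omega)\tau}\|=O(e^{\delta'\tau})$ for $\tau\ge0$ with some $\delta'<\delta$. So the Neumann series converges for sufficiently negative $y$ and yields $\psi^-$. If $\re\Omega>0$, Levinson's theorem for integrable perturbations of a constant matrix~\cite[Ch.~3, Theorem 8.1]{CoL} gives a second solution $\Phi=((1/z,1)^T+o(1))e^{-\Omega y}$. It dominates as $y\to-\infty$.

(ii) We pass to the null frame by setting
\[
\psi=G\tilde\Phi,\qquad G=e^{-\ii(y+\vartheta_-)/2}\begin{pmatrix}n_1&n_2\\1&1\end{pmatrix}.
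\]
Then $\tilde\Phi_y=(\frac12\nu k\sigma_3+H_0+H(y))\tilde\Phi$, where $\sigma_3=\operatorname{diag}(1,-1)$. The matrix $H_0$ is constant, $H\in L^1(-\infty,y_1]$, and neither depends on $k$. The matrix $\frac12\nu k\sigma_3+H_0$ is similar to $A$, and near $z_0$ it is brought to $\Omega\sigma_3$ by a matrix $I+O(1/k)$.

In the resulting basis, a multiple of $e^{-\Omega y}\psi^-$ has components
\[
\chi_1=1+\int_{-\infty}^y(\tilde H\chi)_1\,dy',\qquad
\chi_2=\int_{-\infty}^ye^{-2\Omega(y-y')}(\tilde H\chi)_2\,dy',
\]
where $\tilde H=H+O(|H|/|k|)$. For $\re\Omega\ge0$, Gronwall's inequality bounds $\chi$, and hence the total variation of $\chi_1$, uniformly in $k$. Approximating $H_{21}$ in $L^1$ by smooth compactly supported functions and integrating by parts, we find
\[
\sup_{y\le y_1}\Big|\int_{-\infty}^ye^{-2\Omega(y-y')}\tilde H_{21}\chi_1\,dy'\Big|\to0\quad\text{as }k\to\infty .
\]
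A second use of Gronwall's inequality gives $\chi_2\to0$ and $\chi_1\to\exp\int_{-\infty}^yH_{11}$ uniformly. Therefore $m^-\to n_1$. Near $\bar z_0$ the two columns of $G$ exchange roles. The proof for $\psi^+$ is the same.
\end{proof}

The next proposition is where the steepness of the background is decisive.

\begin{prop}\label{cont}
Let $(q,\rho)$ solve (\ref{CCD}) on $\Pi$ and satisfy (\ref{Hy}). The function $m(\lambda(z);y,0)$, $z\in\DD$, extends to a meromorphic function $M(z,y)$ on $X$. It equals $m^-$ near every point with $\re\Omega\ge0$, and $m^+$ near every point with $\re\Omega\le0$.

If (\ref{N}) holds for all $y$, then $M$ is rational in $z$, and locally uniformly in $y$
\begin{equation}\label{Mz0}
M=n_1+O(z-z_0)\ \text{ near }z_0,\qquad M=n_2+O(z-\bar z_0)\ \text{ near }\bar z_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $z\in\DD$. By Proposition~\ref{weyl}, $m$ solves (\ref{Ry}) and $|m|\le1<1/|z|$ for all $y$. Proposition~\ref{jost}(i) then forces $m=m^-$ if $\re\Omega>0$, and $m=m^+$ if $\re\Omega<0$.

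Let $\Gamma=\{z\in X:\re\Omega=0\}$. We have
\begin{equation}\label{Om}
4\Omega^2=a^2k^2-(k+1)^2=\nu^2(k-\nu^{-2})^2-a^2\nu^{-2}.
\end{equation}
Hence $\Gamma$ is the preimage, under the double covering $z\mapsto k$, of the cross
\[
\Big[-\frac1{a+1},\frac1{a-1}\Big]\cup\{\re k=\nu^{-2}\}.
\]
The cross is path-connected. It contains the branch values, which are the endpoints of the segment. So $\Gamma$ is connected.

The upper half of the vertical line lifts to an arc $\Gamma_0\subset\DD$. Each point of $\Gamma_0$ is a limit of points with either sign of $\re\Omega$. By continuity, $m^-=m=m^+$ on $\Gamma_0$. The identity theorem now gives $m^-=m^+$ on the component of $\{|\re\Omega|<\delta/2\}$ that contains $\Gamma$. The two functions therefore glue to a meromorphic function $M$ on $X$.

If (\ref{N}) holds everywhere, Proposition~\ref{jost}(ii) shows that $M$ has the limits $n_1$ and $n_2$ at the two punctures, locally uniformly in $y$. These singularities are thus removable, and (\ref{Mz0}) follows from the Schwarz lemma.
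\end{proof}

On $\Gamma_0$ the functions $e^{-2\Theta}$ are bounded in $y$ and grow in $s$, so this arc represents the modulational instability of the background. For $a\le1$ there is no such arc.

Put $h=z\,\partial_z\log M$. We record three properties of $M$ on $X$.
\begin{itemize}
\item[(a)] $M(0,y)=0$ and $M(1/\bar z,y)\overline{M(z,y)}=1$. The first holds because $k(0)=0$, and the second by the conjugation symmetry.
\item[(b)] $|M|\le1$ on the closure of $\DD$, and $|M|=1$ on the unit circle. Hence $h$ is real on the circle, and $h\ge0$ on the closed upper semicircle.
\item[(c)] For each $z\ne0,\infty$ there is an end of the $y$-axis at which $|M(z,y)|\to|z|$ and $h(z,y)\to1$. This follows from Proposition~\ref{jost}(i).
\end{itemize}

\subsection{Reduction of a global solution to the $N$-dark soliton}
Let $(q,\rho)$ solve (\ref{CCD}) on $\Pi$ and satisfy (\ref{N}) and (\ref{Hy}). We derive (\ref{sol}) in four steps.

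\medskip
\noindent\emph{Step 1: a polynomial eigenfunction.}
By Proposition~\ref{cont} and (a), we can write $M(z,0)=P_1/P_2$ with coprime polynomials such that
\[
P_1(0)=0,\qquad\deg P_1=N+1,\qquad P_2(z)=z^{N+1}\overline{P_1(1/\bar z)}
\]
for some $N\ge0$. Let $\Psi(z;y,s)$ solve (\ref{Lax}) with $\Psi(z;0,0)=(P_1,P_2)^T$. It is holomorphic and nonzero for $z\ne0,\infty,z_0,\bar z_0$. The conjugation symmetry gives
\begin{equation}\label{sym}
\Psi_2(z;y,s)=z^{N+1}\overline{\Psi_1(1/\bar z;y,s)} .
\end{equation}
The ratio $m=\Psi_1/\Psi_2$ equals $M$ at $s=0$. For $z\in\DD$ it equals the Weyl function on all of $\Pi$. We claim that $\Psi e^{-\Theta}$ is a polynomial in $z$.

Near $z_0$ and $\bar z_0$, formulas (\ref{Ry}) and (\ref{Mz0}) give $(\log\Psi_2)_y=\Omega+O(1)$ at $s=0$. So $\Psi e^{-\Theta}$ is bounded there at $s=0$. It remains bounded for $s>0$, because the $s$-equation is regular at $\lambda=0$.

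Near $z=0$, fix $y$ and choose a small disc on which $|M(\cdot,y)|\le1$. Then $|m|\le1$ on the punctured disc for all $s\ge0$. For $\im z>0$ this is Proposition~\ref{weyl}. For $\im z\le0$ we have $\im\lambda\ge0$, and it follows from (\ref{disc}). Hence $m$ is holomorphic at $z=0$. Comparing the coefficients of $z^{-1}$ and $z^0$ in the Riccati equation (\ref{Rs}), and then integrating $(\log\Psi_2)_s$, we get
\begin{equation}\label{at0}
m=\frac{\ii q}{a}z+O(z^2),\qquad\Psi_2e^{-\Theta}=P_2(0)\,e^{-\ii(y-s)/2}+O(z).
\end{equation}
Here we used $\Psi_2(0;y,0)=P_2(0)$ and $\Omega(0)=\ii/2$. Finally, (\ref{sym}) gives $\Psi e^{-\Theta}=O(z^{N+1})$ at infinity, which proves the claim.

\medskip
\noindent\emph{Step 2: the zeros of the Wronskian.}
The function
\[
W(z)=\det\big(\Psi(z),\Psi(1/z)\big)=P_1(z)P_2(1/z)-P_2(z)P_1(1/z)
\]
is independent of $(y,s)$. It is odd under $z\to1/z$ and has a pole of exact order $N+1$ at infinity. So it has $2N+2$ zeros, among them $\pm1$. At a zero, $M(z,y)=M(1/z,y)$ for all $y$. The set of zeros is invariant under $z\to1/z$ and, by (a), under $z\to\bar z$. It does not contain $z_0$, since $n_1\ne n_2$.

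Suppose that a zero lies off the unit circle. We may assume $|z|<1$ and $\im z\ge0$. Then $|M(z,y)|\le1$ for all $y$ by (b), whereas $|M(1/z,y)|\to1/|z|>1$ at one end by (c). This is a contradiction.

Suppose that $z$ is a multiple zero on the closed upper semicircle. Since $\Psi_2\ne0$ on the circle, $M(z,y)-M(1/z,y)$ also has a multiple zero there. Thus $h(z,y)=-h(1/z,y)$ for all $y$. The left side is nonnegative by (b), and the right side tends to $-1$ at one end by (c). This is again a contradiction.

The zeros are therefore $\pm1$ and $z_j^{\pm1}$, $1\le j\le N$, where $z_j=e^{\ii\varphi_j}$ with distinct $\varphi_j\in(0,\pi)\setminus\{\varphi_0\}$.

\medskip
\noindent\emph{Step 3: the linear system.}
Define rational functions $R$ and $\tilde R$ by
\[
\psi=\frac{\Psi}{c\prod_j(z-\bar z_j)}=D(y-s+\vartheta)\binom{R}{\tilde R}e^\Theta .
\]
By (\ref{sym}) and (\ref{at0}), $R(0)=0$, and $\tilde R(0)$ and $\lim_{z\to\infty}R/z$ are nonzero constants of equal modulus. We choose $c\in\mathbf C$ and $\vartheta\in\R$ so that both constants equal one. Then (\ref{sym}) gives $\tilde R=R^\sharp$, and Step 2 gives
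\begin{equation}\label{wr}
\det\big(\psi(z),\psi(1/z)\big)=\ii(z-1/z).
\end{equation}

The vectors $\Psi(z_j)$ and $\Psi(\bar z_j)$ are proportional nonzero solutions of the same linear system. Hence there are constants $c_j\ne0$ such that
\begin{equation}\label{res}
\psi(1/z)=\frac{\ii c_j}{z-z_j}\psi(z)+\tilde\psi(z),
\end{equation}
with $\tilde\psi$ holomorphic near $z_j$. For $\mu=\sum c_j\delta_{z_j}$, relation (\ref{res}) says that $R$ and $\KK R$ have the same residue at each $\bar z_j$. The normalization at $0$ and $\infty$ and Liouville's theorem then give $R=z+\KK R$.

\medskip
\noindent\emph{Step 4: positivity of the constants.}
Work at $s=0$ and put $\hat\psi(z)=(z-z_j)\psi(1/z)$. On the unit circle $\psi_1\psi_2=\ii z|\psi_1|^2$, and so
\[
\det(\psi,\partial_z\psi)=-\psi_1\psi_2\,h/z=-\ii h|\psi_1|^2 .
\]
Combining this with (\ref{wr}) and (\ref{res}), we obtain at $z=z_j$
\[
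\det(\hat\psi,\partial_z\hat\psi)=\ii c_j\big(c_j\,h\,|\psi_1|^2-2\sin\varphi_j\big).
\]
The number $\Omega(z_j)$ is real and nonzero. Let $y$ go to the end at which $\Omega(z_j)y\to+\infty$. By Proposition~\ref{cont}, $\hat\psi$ is a holomorphic multiple of the Jost solution at $1/z$ normalized at that end. This solution decays exponentially, uniformly for $z$ near $z_j$. So the left side tends to zero, and $c_jh|\psi_1|^2\to2\sin\varphi_j>0$. Since $h\ge0$, we conclude that $c_j>0$.

\medskip
Thus $\psi$ is the eigenfunction of Proposition~\ref{dress} for a positive atomic measure, and $(q,\rho)$ is given by (\ref{sol}). Conversely, we saw in Section 3.1 that (\ref{sol}) satisfies (\ref{CCD}), (\ref{N}) and (\ref{Hy}). We have proved the following theorem.

\begin{theorem}\label{thCCD}
Let $a>1$. The solutions of the CCD system (\ref{CCD}) on the half-plane $s\ge0$ whose data satisfy (\ref{N}) and (\ref{Hy}) are exactly the $N$-dark solitons (\ref{fg})--(\ref{sol}), $N\ge0$, with $\rho=x_y$.
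\end{theorem}

The sign of $\rho$ played no role, so the cusped and looped solitons are included. For the CSP equation we have $\rho>0$, and this lets us also treat data that are not steep everywhere.

\begin{theorem}\label{thCSP}
Let $a>1$, and let $I$ be $[0,\infty)$ or $(-\infty,0]$. Suppose that the initial data satisfy (\ref{H}) and $\inf_x|q_x(x,0)|\ne1$. Then (\ref{CSP}) has a solution on $\R\times I$ if and only if the data are those of an $N$-dark soliton (\ref{sol}) with $\rho>0$ for all $t\in I$. In that case the soliton is the only solution.
\end{theorem}

\begin{proof}
A soliton with $\rho>0$ is a solution, since $q$ and $(\log f)_s$ are bounded. Conversely, let $q$ be a solution. By (\ref{rev}) we may take $I=(-\infty,0]$.

If $\inf|q_x(\cdot,0)|>1$, define the label $y$ at $s=0$ by $\nu\,dy=\sqrt{|q_x|^2-1}\,dx$. Then (\ref{N}) holds. Moreover $y-x$ converges exponentially at both ends, so (\ref{Hy}) holds with new constants $\vartheta_\pm$. Proposition~\ref{hodo} and Theorem~\ref{thCCD} give (\ref{sol}).

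It remains to exclude $\inf|q_x(\cdot,0)|<1$. In this case choose a $C^2$ label $y$ that obeys the same formula for large $|x|$. Then (\ref{Hy}) still holds. There are $y_1<y_2<y_3$ and $\varepsilon>0$ such that (\ref{N}) holds for $y\le y_1$ and $\rho-|w|\ge\varepsilon$ on $[y_2,y_3]$.

For $z=e^{\ii\varphi}$ with $0<\varphi<\varphi_0$, write $M=e^{\ii\alpha}$ with $\alpha(\varphi,y)$ real and continuous. Here $k>0$, and $k\to\infty$ as $\varphi\uparrow\varphi_0$. By (b) and (\ref{Ry}),
\[
\alpha_\varphi=h\ge0,\qquad\alpha_y=k\big(\re(we^{-\ii\alpha})-\rho\big).
\]
Since $\rho>0$, we can cut $[y_1,y_2]$ into finitely many intervals, on each of which $\re(we^{-\ii\alpha_*})<\rho$ for some constant $\alpha_*$. On such an interval $\alpha$ cannot cross $\alpha_*+2\pi\mathbf Z$ upward, so it increases by at most $2\pi$. Therefore
\[
\alpha(\varphi,y_3)\le\alpha(\varphi,y_1)+O(1)-k\varepsilon(y_3-y_2).
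\]
By Proposition~\ref{jost}(ii), $\alpha(\varphi,y_1)$ has a finite limit as $\varphi\uparrow\varphi_0$. Hence $\alpha(\varphi,y_3)\to-\infty$, which contradicts $\alpha_\varphi\ge0$.
\end{proof}

\subsection{Wave breaking and the optimality of the decay}
We now show that the other solutions exist for a short time and end by a blow-up of the slope.

\begin{theorem}\label{thbreak}
Let $q^0$ be a regular $N$-dark soliton with $a>1$, $N\ge0$. Let $v_0\in H^3(\R)$, with $v_0'$ and $v_0''$ decaying exponentially. Suppose that the profile $q^0(\cdot,0)+v_0$ has $\inf|q_x|\ne1$ and is not the initial profile of a member of the family (\ref{sol}). Then the solution in $q^0+H^3$ with these data has a bounded maximal interval of existence $(T_-,T_+)\ni0$, and
\[
\limsup_{t\to T_\pm}\|q_x(\cdot,t)\|_{L^\infty}=\infty .
\]
This applies in particular to every nonzero $v_0\in C_c^\infty(\R)$ with $\|v_0'\|_{L^\infty}<\inf|q^0_x(\cdot,0)|-1$, and this bound is positive.
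\end{theorem}

\begin{proof}
All derivatives of $q^0$ are bounded. Put $q=q^0+v$ and
\[
2\mathcal N(v)=|q|^2v_x+\big(|q|^2-|q^0|^2\big)q^0_x .
\]
Equation (\ref{CSP}) becomes $v_{xt}+v=\mathcal N(v)_x$. We solve it in the form
\[
v(t)=U(t)v_0+\int_0^tU(t-t')\mathcal N(v(t'))\,dt',
\]
where $U(t)$ is the Fourier multiplier $e^{\ii t/\xi}$. This group is unitary on every Sobolev space and commutes with derivatives and mollifiers. It therefore drops out of the energy estimates, and no zero-mean condition is needed.

The coefficient of $v_x$ in $\mathcal N$ is real. Integration by parts and Moser's inequalities give
\begin{equation}\label{en}
\Big|\frac d{dt}\|v\|_{H^3}^2\Big|\le C\big(\|v\|_{W^{1,\infty}}\big)\|v\|_{H^3}^2,
\end{equation}
and the corresponding $L^2$ estimate for the difference of two solutions. The mollifier method for symmetric hyperbolic equations~\cite[Ch.~16]{Ta} then yields a unique local solution, on a time interval depending only on $\|v_0\|_{H^3}$. It is bounded in $H^3$ and continuous in $H^r$ for $r<3$. Taking $r>5/2$ shows that $q$ is a solution in the sense of Section 2. By Theorem~\ref{thCSP}, both $T_\pm$ are finite.

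In $\frac d{dt}\|v\|_{L^2}^2=2\re\int\bar v\,\mathcal N(v)\,dx$, the quartic term is an exact derivative. The quadratic terms are $O(\|v\|_{L^2}^2)$ after an integration by parts. The cubic terms are
\[
\int\Big(\re(\bar q^0v)\,(|v|^2)_x+|v|^2\re(\bar q^0_xv)\Big)dx=-\int|v|^2\re(\bar q^0v_x)\,dx .
\]
Suppose that $\|q_x\|_{L^\infty}$ stays bounded up to $T_+$ or $T_-$. Then so does $\|v\|_{L^2}$, and by interpolation so does $\|v\|_{L^\infty}$. Now (\ref{en}) bounds $\|v\|_{H^3}$, which contradicts maximality.

For the last statement, $|q^0_x|^2=1+\nu^2/\rho^2$ with $\rho$ bounded, so $\inf|q_x^0|>1$. A soliton profile with $\rho>0$ is real-analytic in $x$. Two such profiles cannot differ by a nonzero function of compact support.
\end{proof}

\begin{theorem}\label{thsharp}
For every $a>1$ and $0<\sigma<1$, equation (\ref{CSP}) has a smooth bounded solution on $t\le0$ with $\inf|q_x|>1$ that is not an $N$-dark soliton, and that satisfies (\ref{H}) with $O(e^{-|x|^\sigma})$ on the right side.
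\end{theorem}

\begin{proof}
By (\ref{Om}), $\xi=-2\ii\Omega$ is a real-analytic coordinate on the arc $\Gamma_0$. Fix $\sigma'\in(\sigma,1)$. Choose a nonzero function $b(\xi)\ge0$ with compact support in this arc and with $|b^{(n)}|\le C^{n+1}(n!)^{1/\sigma'}$. Let $\mu$ be the sum of $-\varepsilon b(\xi)\,d\xi$ and its image under $\zeta\mapsto1/\bar\zeta$, with $\varepsilon>0$ small.

We have $|e^{2\Theta}|\le1$ on $\Sigma$ for $(y,s)\in\Pi$. So $\KK$ and its derivatives are $O(\varepsilon)$ uniformly on $\Pi$. Proposition~\ref{dress} applies and gives $\rho=1+O(\varepsilon)$. We obtain a smooth bounded solution of (\ref{CSP}), and $\inf|q_x|>1$ by (\ref{N}).

The equation $R=z+\KK R$ shows that $R$, $R_y$ and $R_{yy}$ are holomorphic and uniformly bounded on a fixed neighbourhood of $\Sigma$. At $s=0$, the integrals in (\ref{qx}) and their first two $y$-derivatives are thus sums of terms
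\[
\int e^{\pm\ii\xi y}\,b(\xi)F(\xi,y)\,d\xi,
\]
with $F$ analytic in $\xi$ and uniformly bounded near the support of $b$. After $n$ integrations by parts, such a term is at most $C^{n+1}(n!)^{1/\sigma'}|y|^{-n}$. Optimizing in $n$ gives $O(e^{-c|y|^{\sigma'}})$, which implies the stated decay.

Finally, at $y=s=0$,
\[
|q|^2=2x_s=a^2-8a\varepsilon\int b\,\re\Lambda\,d\xi+O(\varepsilon^2)>a^2 .
\]
By (\ref{rho}), every $N$-dark soliton has $|q|\le a$.
\end{proof}

We end with the one-soliton as an example. With $e^{2\eta_1}=E_1/(2\sin\varphi_1)$, formulas (\ref{sol}) and (\ref{rho}) give
\[
q=a\,e^{\ii(\theta+\varphi_1)}\big(\cos\varphi_1+\ii\sin\varphi_1\tanh\eta_1\big),\qquad
\rho=1+\frac{a^2\sin^2\varphi_1}{2\lambda_1}\operatorname{sech}^2\eta_1 .
\]
The smooth dark soliton plotted in~\cite{FMO}, with $\beta=2$ and $\gamma=1$, corresponds to $a=2$ and $\varphi_1=2\pi/3$. Here $\frac14\le\rho<1$ and $|q_x|>2$. By Theorem~\ref{thbreak}, every nonzero perturbation $v_0\in C_c^\infty(\R)$ with $\|v_0'\|_{L^\infty}<1$ makes it break, both in the future and in the past.

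\section{Concluding Remarks}
The determinants of~\cite{FLZ,FMO} were introduced as a family of special solutions. On a steep background they exhaust the exponentially localized steep solutions that are global in one time direction. The reason is that global existence forces the two Jost ratios to agree on the unstable part of the spectrum, and exponential decay spreads this agreement to the whole spectrum. This is unlike the focusing NLS equation, where localized perturbations of an unstable background develop into modulated elliptic waves~\cite{BM}.

Some questions are not settled here. Theorems~\ref{thCSP} and~\ref{thbreak} leave out the borderline data with $\min|q_x|=1$, at which the null frame degenerates. We have given only a sufficient condition for an $N$-dark soliton to be regular. The proof provides no estimate of the breaking time. It would also be of interest to apply the method to the coupled and discrete CSP equations.

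\end{document}
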